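\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}

\def\C{\mathbf{C}}

\title{An Operator Identity for Fuchsian Equations\\ with Three Non-Apparent Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Eremenko and Tarasov which expresses the solutions of a second order Fuchsian equation with three non-apparent singularities through those of a hypergeometric equation. By evaluating one determinant in two ways, we obtain an identity $L\,Q(z\,{\rm d}/{\rm d}z)=RH$ between the Fuchsian operator $L$ and the hypergeometric operator $H$, valid for all values of the parameters. We also give a short proof of their count of such equations.
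\end{abstract}

\section{Introduction}

The subject of this note is a second order Fuchsian equation with three arbitrary singularities and any number of apparent ones. Here \emph{apparent} means that the quotient of two independent solutions extends meromorphically to the singular point. Eremenko and Tarasov \cite{ET} proved that, apart from explicit exceptional values of the exponents, all solutions of such an equation are obtained by applying a polynomial in $z\,{\rm d}/{\rm d}z$ to the solutions of a hypergeometric equation. They also counted these equations, and used the two results to describe spherical metrics with conic singularities at which all angles but three are multiples of $2\pi$.

As explained in \cite{ET}, the question goes back to Klein \cite{K}, and the case of a single apparent singularity with exponents $0,2$ to Schilling \cite{S}. This case was also studied by Letessier, Valent and Wimp \cite{LVW} and by Maier \cite{M}, in terms of the function ${}_3F_2$. Takemura \cite{T} conjectured a general relation with the generalized hypergeometric equation, and verified it in several cases by computer algebra. For equations with four and five singularities, see also \cite{I,IC}. The only proof of the general theorem that we know is the one in \cite{ET}.

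That proof uses the bispectral duality of Mukhin, Tarasov and Varchenko \cite{MTV}. It passes to a dual difference equation, finds a solution of the formally conjugate equation by factorizing difference operators, and returns to the differential equation through power series whose coefficients involve gamma functions. This settles the case of generic exponents. The other exponents are reached by a deformation of the equation, which depends on the proof of the counting theorem.

Our proof needs none of these steps. Each apparent singularity gives a linear functional which vanishes on the image of the Fuchsian operator. From these functionals we form a determinant, and two evaluations of it give an identity between differential operators. The identity holds for all exponents at once, so resonant and logarithmic cases need no separate treatment. The whole argument is contained in Sections~\ref{s3} and~\ref{s4}.

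The polynomial $Q$ that we obtain is the Casorati determinant found in \cite{ET}, where the functionals appear as residues. Bordered determinants like ours are a standard tool for Darboux transformations, see for example \cite{W,HI}, and one occurs in \cite[Lemma~4.2]{ET}. The new step is to put the image of a monomial under the Fuchsian operator in the border, which gives identity \eqref{main} directly.

Section~\ref{s5} proves the counting theorem, which is not needed for the main result. As in \cite{ET}, \emph{generic} means outside a proper algebraic subset.

\section{Statement of results}\label{s2}

Fix distinct points $a_1,\ldots,a_k\in\C\setminus\{0,1\}$ and positive integers $m_1,\ldots,m_k$, where $k\geq1$, and put
\[
d=m_1+\cdots+m_k,\qquad A(z)=(z-1)\prod_{i=1}^k(z-a_i),\qquad \theta=z\frac{{\rm d}}{{\rm d}z}.
\]
Let the complex numbers $\alpha$, $\beta$, $\gamma$, $\delta$ satisfy the Fuchs relation $\gamma+\delta=\alpha+\beta+d+1$, and let $N(z)=\gamma\delta z^k+\cdots$ be a polynomial of degree at most $k$. We compare the equation
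\begin{equation}\label{E}
y''-\left(\frac{\alpha}{z}+\frac{\beta}{z-1}+\sum_{i=1}^k\frac{m_i}{z-a_i}\right)y'+\frac{N(z)}{zA(z)}\,y=0,
\end{equation}
whose exponents at $a_i$ are $0$ and $m_i+1$, with the hypergeometric equation
\begin{equation}\label{G}
F''-\left(\frac{\alpha}{z}+\frac{\beta+d}{z-1}\right)F'+\frac{\gamma\delta}{z(z-1)}\,F=0.
\end{equation}
Denote by $Ly$ the left-hand side of \eqref{E} multiplied by $z^2A(z)$, and by $HF$ the left-hand side of \eqref{G} multiplied by $z^2(z-1)$. The operators $L$ and $H$ have polynomial coefficients. Solutions are considered in a disk free of singularities.

\begin{thm}\label{t1}
Suppose that the singularities $a_1,\ldots,a_k$ of \eqref{E} are apparent. Then there are a polynomial $Q$ of degree $d$ and a differential operator $R$ with polynomial coefficients such that
\begin{equation}\label{main}
L\,Q(\theta)=R\,H.
\end{equation}
Consequently $Q(\theta)$ maps solutions of \eqref{G} to solutions of \eqref{E}. If in addition
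\begin{equation}\label{cond}
\gamma,\ \delta,\ \gamma-\alpha-1,\ \delta-\alpha-1\notin\{0,1,\ldots,d-1\},
\end{equation}
then every solution of \eqref{E} equals $Q(\theta)F$ for a unique solution $F$ of \eqref{G}, and the two equations have the same monodromy group.
\end{thm}

The last sentence is \cite[Theorem~2.1]{ET}, with the same hypotheses. The next result is \cite[Theorem~2.4]{ET}, with the addition that the points $a_i$ need not be generic.

\begin{thm}\label{t2}
For given singularities and exponents, the number of equations \eqref{E} in which $a_1,\ldots,a_k$ are apparent lies between $1$ and $\prod_{i=1}^k(m_i+1)$. The upper bound is attained for generic parameters. Moreover, for any fixed $a_1,\ldots,a_k$, $\beta$, $\gamma$, it is attained for all but finitely many $\alpha$, with $\delta$ given by the Fuchs relation.
\end{thm}

\section{Preliminaries on apparent singularities}\label{s3}

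We use the classical fact that $a_i$ is apparent if and only if \eqref{E} has a solution $y$ holomorphic at $a_i$ with $y(a_i)\neq0$. This is the absence of a logarithm in the Frobenius solution with exponent~$0$, see \cite[Chapter~XVI]{Ince}.

\begin{lem}\label{l1}
If $a_i$ is apparent, then there is a linear functional $\lambda_i$ on $\C[z]$ such that
\[
\lambda_i(Lf)=0\quad\text{for all } f\in\C[z],\qquad \lambda_i(z^n)=a_i^n\,u_i(n)\quad\text{for } n=0,1,2,\ldots,
\]
where $u_i$ is a polynomial of degree exactly $m_i$.
\end{lem}

\begin{proof}
Write $a=a_i$, $m=m_i$ and $t=z-a$. By the definition of $L$,
\begin{equation}\label{loc}
L\,t^j=a^2A'(a)\,j(j-m-1)\,t^{j-1}+O(t^j),\qquad a^2A'(a)\neq0.
\end{equation}
So $L$ preserves divisibility by $t^{m+1}$, and acts on the $(m+1)$-dimensional space $J_i$ of Taylor series at $a$ modulo $t^{m+1}$. A holomorphic solution with $y(a)\neq0$ gives a non-zero element of the kernel. Hence some non-zero functional $\lambda_i$ on $J_i$ vanishes on the image of $L$. By \eqref{loc}, the elements $Lt,\ldots,Lt^m,t^m$ have orders $0,\ldots,m-1,m$, so they form a basis of $J_i$. Therefore $\lambda_i(t^m)\neq0$, and the binomial formula
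\[
\lambda_i(z^n)=a^n\sum_{j=0}^m\binom nj a^{-j}\lambda_i(t^j)
\]
completes the proof.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s4}

Put $p(x)=x(x-\alpha-1)$, $q(x)=(x-\gamma)(x-\delta)$ and $b=a_1\cdots a_k$. For an integer $n\geq0$,
\[
z^{-n}Lz^n=n(n-1)A(z)-nA(z)\left(\alpha+\frac{\beta z}{z-1}+\sum_{i=1}^k\frac{m_iz}{z-a_i}\right)+zN(z)
\]
is a polynomial in $z$ of degree at most $k+1$. Its constant term is $A(0)p(n)$, and by the Fuchs relation its coefficient of $z^{k+1}$ is $q(n)$. Thus
\begin{equation}\label{Lz}
Lz^n=q(n)z^{n+k+1}-(-1)^kb\,p(n)z^n+\bigl(\text{a linear combination of } z^{n+1},\ldots,z^{n+k}\bigr).
\end{equation}
The same computation gives $Hz^n=q(n)z^{n+1}-p(n)z^n$, that is, $H=zq(\theta)-p(\theta)$.

\medskip\noindent\emph{Definition of $Q$ and $R$.}
Take $\lambda_i$ and $u_i$ from Lemma~\ref{l1}. For $f\in\C[z]$ let $v(f)$ be the column with entries $\lambda_1(f),\ldots,\lambda_k(f),f$, and write $v_n=v(z^n)$. Taking the factor $a_i^{n+1}$, respectively $a_i^n$, out of the $i$-th row, we get
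\begin{equation}\label{QR}
\det\bigl(\lambda_i(z^{n+j})\bigr)_{i,j=1}^k=b^{n+1}Q(n),\qquad
\det(v_n,\ldots,v_{n+k})=b^n\sum_{j=0}^kR_j(n)z^{n+j},
\end{equation}
where $R_0,\ldots,R_k$ are polynomials, and
\[
Q(x)=\det\bigl(a_i^{j-1}u_i(x+j)\bigr)_{i,j=1}^k.
\]
The entries in the $i$-th row of the last determinant have degree $m_i$. So $\deg Q\leq d$, and the coefficient of $x^d$ is the product of the leading coefficients of the $u_i$ and the Vandermonde determinant of $a_1,\ldots,a_k$. Hence $\deg Q=d$. Set $R=\sum_{j=0}^kz^jR_j(\theta)$, so that the second determinant in \eqref{QR} equals $b^nRz^n$.

\medskip\noindent\emph{The identity.}
We evaluate
\[
\Delta=\det\bigl(v_{n+1},\ldots,v_{n+k},\,v(Lz^n)\bigr)
\]
in two ways. By Lemma~\ref{l1}, the last column is $(0,\ldots,0,Lz^n)^T$, so
\[
\Delta=b^{n+1}Q(n)\,Lz^n=b^{n+1}\,L\,Q(\theta)z^n.
\]
On the other hand, we can substitute \eqref{Lz} in the last column. The terms with $z^{n+1},\ldots,z^{n+k}$ repeat the other columns and drop out. Moving $v_n$ to the first place cancels the sign $(-1)^k$, and we obtain
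\begin{align*}
\Delta&=q(n)\det(v_{n+1},\ldots,v_{n+k+1})-b\,p(n)\det(v_n,\ldots,v_{n+k})\\
&=b^{n+1}R\bigl(q(n)z^{n+1}-p(n)z^n\bigr)=b^{n+1}\,RHz^n.
\end{align*}
Thus the differential operators $L\,Q(\theta)$ and $RH$ agree on all polynomials, so they are equal. This proves \eqref{main}.

\medskip\noindent\emph{Bijectivity.}
Assume \eqref{cond}. Both solution spaces have dimension two, so it suffices to show that $HF=Q(\theta)F=0$ implies $F=0$ (compare \cite[Remark~2.3]{ET}). Suppose that $F\neq0$. The equation $Q(\theta)F=0$ has constant coefficients in the variable $\log z$. Therefore $F$ is a sum of non-zero terms $F_\mu\in z^\mu\C[\log z]$, where $\mu$ runs over a non-empty set of roots of~$Q$. Choose in this set a string $\mu,\mu+1,\ldots,\mu+s$ which cannot be extended in either direction. Since $\deg Q=d$, we have $0\leq s\leq d-1$.

The spaces $z^\nu\C[\log z]$, $\nu\in\C$, are linearly independent and invariant under $\theta$. So the components of $zq(\theta)F-p(\theta)F=0$ with $\nu=\mu$ and $\nu=\mu+s+1$ give
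\[
p(\theta)F_\mu=0,\qquad q(\theta)F_{\mu+s}=0.
\]
Looking at the highest powers of $\log z$, we find $p(\mu)=q(\mu+s)=0$. Thus $\mu\in\{0,\alpha+1\}$ and $\mu+s\in\{\gamma,\delta\}$, so $s$ is one of the four numbers in \eqref{cond}. This is a contradiction.

Finally, $Q(\theta)$ commutes with analytic continuation, so the two equations have the same monodromy matrices in corresponding bases. Theorem~\ref{t1} is proved.

\begin{Remark}
For $k=m_1=1$ and $a=a_1$, the functional $\lambda_1$ is determined up to a factor by the condition $\lambda_1\bigl(L(z-a)\bigr)=0$. Then $Q(x)=u_1(x+1)$ is proportional to
\[
x-\alpha-1+\frac{N(a)-(\beta+1)a}{a-1},
\]
in agreement with Maier's formula, see \cite[Proposition~4.2]{T}.
\end{Remark}

\section{Proof of Theorem \ref{t2}}\label{s5}

As in \cite{ET}, the bounds will come from Bezout's theorem. To show that the upper bound is attained, we replace the enumeration of rational functions used there by a limit in which the equations decouple, a device familiar from the Bethe ansatz.

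The action of $L$ on the space $J_i$ from the proof of Lemma~\ref{l1} is defined whether or not $a_i$ is apparent. Let $D_i$ be its determinant. We have seen that $D_i=0$ if $a_i$ is apparent. Conversely, let $D_i=0$, and let $f\neq0$ be a polynomial of degree at most $m_i$ with $Lf=O(t^{m_i+1})$, where $t=z-a_i$. By \eqref{loc}, $f(a_i)\neq0$, and we can successively add multiples of $t^j$, $j\geq m_i+2$, to turn $f$ into a formal solution. It converges because the singularity is regular, so $a_i$ is apparent.

By Lagrange interpolation, the numbers $c_i=a_iN(a_i)$, $1\leq i\leq k$, are affine coordinates on the set of admissible polynomials $N$. They enter $L$ only through multiplication by $zN(z)$, which is a triangular operator on $J_i$ with all diagonal entries equal to $c_i$. Hence
\[
D_i=c_i^{m_i+1}+\bigl(\text{terms of lower total degree in } c_1,\ldots,c_k\bigr).
\]
The system $D_1=\cdots=D_k=0$ thus has no solutions at infinity in the projective space. So its solution set is finite, and by Bezout's theorem \cite[Chapter~IV]{Sh} it has $M=\prod_{i=1}^k(m_i+1)$ solutions counted with multiplicity. This gives both bounds.

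Now fix $a_1,\ldots,a_k$, $\beta$, $\gamma$, and put $\alpha=1/\varepsilon$, $c_i=s_i/\varepsilon$. The operator $\varepsilon L$ depends polynomially on $\varepsilon,s_1,\ldots,s_k$. At $\varepsilon=0$ it becomes $-A(z)\theta+C(z)$, where $C$ is a polynomial with $C(a_i)=s_i$. This operator is triangular in the basis $1,t,\ldots,t^{m_i}$ of $J_i$, so at $\varepsilon=0$ the equations $\varepsilon^{m_i+1}D_i=0$ read
\[
\prod_{j=0}^{m_i}\bigl(s_i-j\,a_iA'(a_i)\bigr)=0,\qquad 1\leq i\leq k.
\]
They have $M$ distinct solutions, each with non-zero Jacobian. By the implicit function theorem, the original system has $M$ distinct solutions for all large $|\alpha|$.

A multiple solution exists exactly when the homogenizations of $D_1,\ldots,D_k$ and of their Jacobian have a common zero in the projective space. By elimination theory \cite[Chapter~I]{Sh}, this is a Zariski closed condition on $(\alpha,\beta,\gamma,a_1,\ldots,a_k)$. We have shown that it does not hold identically on any line along which only $\alpha$ varies. So it defines a proper algebraic subset which meets each such line in a finite set. Theorem~\ref{t2} is proved.

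\end{document}
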